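# A short proof of the 3 + 2 ln(1/α) bound for correlation clustering with asymmetric classification errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarov, Kalhan, Makarychev and Makarychev gave a $(3+2\ln(1/\alpha))$-approximation for correlation clustering on complete graphs whose positive edges have weights in $[\alpha,1]$ and whose negative edges have weights at least $\alpha$. Their proof uses two rounding schemes and several pages of case analysis. We give a self-contained proof of about one page. It uses one rounding scheme for all $\alpha$, and only one shape of triangle has to be examined. A few more lines give a sharper closed-form factor and the bipartite version of the theorem.

## 1. Introduction

Fix $\alpha\in(0,1]$. An instance is a complete graph on a vertex set $V$ whose edges are split into *positive* edges $E^+$ and *negative* edges $E^-$. After scaling, the weights satisfy

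$$
\alpha\le w_{uv}\le 1\quad(uv\in E^+),\qquad\qquad w_{uv}\ge\alpha\quad(uv\in E^-).
$$

A clustering is a partition of $V$. Its cost is the total weight of the positive edges between clusters and the negative edges inside clusters. The standard relaxation [3] minimizes

$$
\mathrm{LP}(x)=\sum_{uv\in E^+}w_{uv}\,x_{uv}+\sum_{uv\in E^-}w_{uv}\,(1-x_{uv})
$$

over all pseudometrics $x$ on $V$ with values in $[0,1]$. Every clustering gives a $0/1$ pseudometric of the same cost, so the optimum of this linear program is a lower bound on the optimal cost.

**Theorem 1.** *Given any feasible $x$, one can find in deterministic polynomial time a clustering of cost at most $(3+2\ln(1/\alpha))\,\mathrm{LP}(x)$. Hence the problem has a polynomial-time $(3+2\ln(1/\alpha))$-approximation algorithm for every $\alpha\in(0,1]$.*

### Previous work

Correlation clustering was introduced by Bansal, Blum and Chawla [2]. On unweighted complete graphs, rounding the relaxation above gives factors $2.5$ [1] and $2.06$ [4], and a stronger relaxation gives $1.387$ [6]. For arbitrary weights, an $O(\log n)$-approximation is known [3, 5].

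Theorem 1, with a randomized algorithm, is the main theorem of Jafarov, Kalhan, Makarychev and Makarychev [8]. They also prove a factor of $5+2\ln(1/\alpha)$ for complete bipartite graphs and an integrality gap of $\Omega(\log(1/\alpha))$. Their later paper [9] gives another proof of an $O(\log(1/\alpha))$ bound, with unspecified constants, through a more elaborate partitioning scheme.

To my knowledge, the argument of [8] is the only previous proof of the factor $3+2\ln(1/\alpha)$. It rounds with a truncated exponential function when $\alpha\le0.169$ and with a step function when $\alpha\ge0.169$. After preliminary reductions, it checks eight cases of lengths and signs, two in the first regime and six in the second. Several of these depend on numerical inequalities tied to the threshold $0.169$.

### What is new

The contribution is a simpler proof. As in [8], we cut out a ball whose radius is a truncated exponential random variable. The new idea is to **shift the exponential by one unit**, where the unit is the length at which an edge can pay for being cut.

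After the shift, every triangle that contains a loss has the same shape, and one comparison of gain and loss handles it for all signs and all $\alpha$. The second rounding scheme, the eight cases and the numerical constants all disappear. The only outside fact we use is that linear programs can be solved in polynomial time.

The other ingredients are known, and we prove what we need of them:

- Grouping terms by triangles is due to Ailon, Charikar and Newman [1]; see also [4].
- Exponential radii are the randomized form of region growing [7]. The truncation point and the estimates in Step 1 below are adapted from [8].
- Choosing a cluster of minimum cost-to-LP ratio follows van Zuylen and Williamson [10]. A footnote in [8] also mentions, without details, a variant that does not compute a rounding function.

Section 2 contains the whole proof of Theorem 1. Section 3 gives two by-products.

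## 2. Proof of Theorem 1

Let $U$ be the set of vertices not yet clustered, and consider only edges with both ends in $U$. For $S\subseteq U$, define:

- $\mathrm{cost}(S)$, the weight of the positive edges with exactly one end in $S$ plus the weight of the negative edges with both ends in $S$;
- $\mathrm{lp}(S)$, the contribution to $\mathrm{LP}(x)$ of the edges with at least one end in $S$.

A *ball* is a set $\{v\in U: x_{pv}\le x_{pq}\}$ with $p,q\in U$. There are at most $|U|^2$ balls, and all are nonempty.

**Algorithm.** Start with $U=V$. While $U\neq\emptyset$, choose a ball $S$ minimizing $\mathrm{cost}(S)/\mathrm{lp}(S)$, make it a cluster, and remove it from $U$. Here $0/0=0$, and $z/0=\infty$ for $z>0$.

Put

$$
T=1+\ln(1/\alpha),\qquad A=2T+1=3+2\ln(1/\alpha).
$$

**Lemma.** *Every nonempty $U$ contains a ball $S$ with $\mathrm{cost}(S)\le A\cdot\mathrm{lp}(S)$.*

Each edge is accounted for in exactly one round, namely the first that removes one of its ends. So over all rounds, the values $\mathrm{cost}(S)$ add up to the cost of the clustering, and the values $\mathrm{lp}(S)$ add up to $\mathrm{LP}(x)$. The lemma therefore implies Theorem 1.

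**Proof of the lemma.** Rescale the distances to $d=Ax$. Let $X$ be exponentially distributed with mean $1$, and set

$$
R=\min\{1+X,\;T\},\qquad S_p=\{v\in U: d_{pv}<R\}\quad(p\in U).
$$

Each $S_p$ is a ball. It contains a given vertex at distance $s$ from $p$ with probability

$$
g(s)=\Pr[R>s]=\begin{cases}\min\{1,e^{1-s}\},& s<T,\\ 0,& s\ge T.\end{cases}
$$

Name the ends of an edge $uv$ so that $d_{pu}\le d_{pv}$. The edge has at least one end in $S_p$ with probability $g(d_{pu})$, and both ends in $S_p$ with probability $g(d_{pv})$. Hence

$$
\sum_{p\in U}\mathbb E\big[A\cdot\mathrm{lp}(S_p)-\mathrm{cost}(S_p)\big]=\sum_{p\in U}\sum_{uv}w_{uv}\,t(p,uv),\tag{1}
$$

where

$$
t(p,uv)=\begin{cases}g(d_{pv})-(1-d_{uv})\,g(d_{pu}),& uv\in E^+,\\[2pt] (A-d_{uv})\,g(d_{pu})-g(d_{pv}),& uv\in E^-.\end{cases}\tag{2}
$$

It suffices to show that the sum (1) is nonnegative.

**Step 1. If $t(p,uv)<0$, then $uv$ is positive, $d_{uv}<1$, and $d_{pu}<T\le d_{pv}$.**

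Suppose that $d_{pv}<T$. Then $d_{uv}<2T$, so $A-d_{uv}>1$, and the second line of (2) is nonnegative. The first line is also nonnegative: since $\ln g$ is $1$-Lipschitz on $[0,T)$ and $d_{pv}-d_{pu}\le d_{uv}$,

$$
g(d_{pv})\ge e^{-d_{uv}}g(d_{pu})\ge(1-d_{uv})\,g(d_{pu}).
$$

So a negative term has $d_{pv}\ge T$, and thus $g(d_{pv})=0$. The remaining assertions can now be read off (2), using $d_{uv}\le A$.

In particular, the terms with $p\in\{u,v\}$ are nonnegative, because they have $d_{pv}=d_{uv}$ and $T\ge1$. Group the other terms of (1) by the triangle $\{p,u,v\}$. Each triangle receives three terms, one for each side, with $p$ the opposite vertex.

**Step 2. The three terms of every triangle have a nonnegative sum.**

We may assume that one of the terms is negative. By Step 1, the side lengths $a\le b\le c$, measured in $d$, then satisfy

$$
a<1,\qquad b<T\le c\le a+b.
$$

Thus $g(a)=1$ and $g(c)=0$. Write $t_a,t_b,t_c$ for the values of (2) on the three sides. Whatever the signs of the sides, (2) gives

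$$
t_a\ge-(1-a)\,g(b),\qquad t_b\ge b-1,\qquad t_c\ge\min\{c-1+g(b),\;2T-c\}.\tag{3}
$$

Put $\delta=1+T-c\in(0,1]$ and $y=\max\{1,b\}$. Then $y\le T\le c$ and $g(b)=e^{1-y}\ge2-y$.

*The long side gains at least $\alpha\delta$.* We have $c-1+g(b)\ge1+c-y\ge1\ge\delta$ and $2T-c\ge\delta$. So $t_c\ge\delta$, and this side has weight at least $\alpha$.

*The other two sides together lose at most $e^{1-T}\delta$.* Only positive edges can have negative terms, and they have weight at most $1$. So by (3), the loss is at most

$$
\begin{aligned}
(1-a)\,g(b)+\max\{1-b,0\}&=(1+y-a-b)\,e^{1-y}\\
&\le(1+y-c)\,e^{1-y}\\
&\le(1+T-c)\,e^{1-T}=e^{1-T}\delta .
\end{aligned}
$$

The first equality is immediate for both $y=b$ and $y=1$. The last inequality holds because $(1+z-c)e^{1-z}$ has derivative $(c-z)e^{1-z}\ge0$ for $z\in[y,T]$.

Since $e^{1-T}=\alpha$, the gain covers the loss. This proves the lemma and Theorem 1. ∎

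**Remark (why the shift matters).** The exponential rounding of [8] corresponds to $g(s)=e^{-s}$ on $[0,T)$. Take $\alpha=T=1$ and a triangle of positive edges with $0<a<b$ and $c=a+b=1$. By (2), its three terms add up to $a\,(g(b)-g(a))$. This is negative for the unshifted exponential, so that function cannot handle every $\alpha$ by a triangle-by-triangle argument. The shift makes $g$ constant on $[0,1)$ and keeps the Lipschitz bound needed in Step 1.

## 3. Two by-products

The algorithm does not use $\alpha$ or $T$. Moreover, until its last line, the proof of the lemma used only that $T\ge1$ and $A=2T+1$. We can therefore analyze the same algorithm with other values of $T$.

Let $\omega\ge1$ be the solution of $\omega e^{\omega-1}=1/\alpha$. Equivalently,

$$
e^{1-\omega}=\alpha\omega,\qquad\text{or}\qquad \omega=1+\ln(1/\alpha)-\ln\omega .
$$

In the *complete bipartite* version of the problem, only the pairs across a given bipartition are edges, and they obey the same weight bounds as before. We treat all other pairs as positive pairs of weight $0$.

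**Theorem 2.** *The algorithm of Section 2 returns a clustering of cost at most $A\cdot\mathrm{LP}(x)$, where*

1. *$A=1+2\omega=3+2\ln(1/\alpha)-2\ln\omega$ on complete graphs;*
2. *$A=3+2\omega=5+2\ln(1/\alpha)-2\ln\omega$ on complete bipartite graphs.*

**Proof.** Step 1 and the bounds (3) do not involve the weights. So we only need to compare gain and loss again for the triangle of Step 2.

(1) Take $T=\omega$. In Step 2 we discarded a gain of at least $\alpha(y-1)$ from the side $b$. By (3) and $g(b)\ge2-y$,

$$
t_c+(y-1)\ge\min\{c,\,2T-c\}=T-1+\delta\ge T\delta .
$$

The total gain is thus at least $\alpha T\delta=e^{1-T}\delta$, which covers the loss.

(2) Take $T=1+\omega$. Then $b\ge T-a>\omega\ge1$, so the side $a$ loses at most $(1-a)e^{1-\omega}=\alpha\omega(1-a)$. By (3) and $T\le c<T+1$,

$$
t_b\ge\omega-a\ge\omega(1-a),\qquad t_c\ge T-1\ge\omega(1-a).
$$

If the side $a$ has weight $0$, nothing is lost. Otherwise it crosses the bipartition, and so does one of the other two sides. That side has weight at least $\alpha$, so it gains at least $\alpha\omega(1-a)$. ∎

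For every $\alpha<1$, both factors are strictly smaller than the corresponding closed-form factors in [8]. As $\alpha\to0$, the saving is $2\ln\ln(1/\alpha)+o(1)$. For particular values of $\alpha$, [8] also reports still smaller factors on complete graphs, obtained by optimizing the rounding function numerically, and we do not improve on those. For example, at $\alpha=1/100$, Theorem 1 gives about $12.21$, Theorem 2 gives about $9.35$, and the numerical value in [8] is $6.78$.
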